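\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Symp}{\textnormal{Symp}}
\newcommand{\partrans}{\mathbf{P}}

\begin{document}

\title[Symplectic monodromy groups of circuits]{Presentations of symplectic monodromy groups of circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D05; Secondary 53D40, 14M25}

\begin{abstract}
Diemer, Katzarkov and Kerr attached to every affine circuit a relation between three symplectomorphisms of a toric hypersurface, generalizing the lantern and star relations. We promote this relation to a presentation of the monodromy group when the coefficients of the circuit satisfy explicit inequalities. This covers all circuits with a unimodular triangulation, for hypersurfaces of any complex dimension at least two. When one of the inequalities is strictly reversed, we find an additional relation. The proofs combine an exact count of intersections of vanishing cycles with a criterion for any number of Dehn twists to generate a free group.
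\end{abstract}

\maketitle

\section{Introduction}

The lantern relation is more than an identity between Dehn twists. Once the boundary twists are discarded, it is a presentation of the pure mapping class group of the four-punctured sphere \cite{FM}. The star relation belongs in the same way to the group $\Gamma_1(3)\cong\Z/3*\Z$. Many relations of this kind have been found for symplectic manifolds of higher dimension \cite{DKK,AA,Oba,Tor,Avdek}, but it is seldom known whether the elements involved satisfy any others. The purpose of this paper is to answer that question for a large class of the circuit relations of Diemer, Katzarkov and Kerr \cite{DKK}.

Let $A$ be a circuit, that is, a minimal affinely dependent set, which affinely spans $\Z^d$. Write the coefficients of its primitive affine relation as
\begin{equation}\label{eq:weights}
\mathbf{c}=(a_1,\dots,a_p,-b_1,\dots,-b_q),\qquad v=\sum a_i=\sum b_j,\qquad p+q=d+2 .
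\end{equation}
We call the positive integers $a_i$ and $b_j$ the weights. They are the normalized volumes of the simplices in the two triangulations of $A$. The hypersurfaces $Y\subset(\C^*)^d$ with support $A$ form a pencil, and its three special values give symplectic monodromy maps $T_0$, $T_1$ and $T_\infty$. The map $T_1$ is the Dehn twist about a Lagrangian sphere $L$. The main theorem of \cite{DKK} says that, on the compactified hypersurface, $T_0T_1T_\infty$ is a rotation $\tau(\mathbf{x})$ about the toric boundary. On $Y$ itself this rotation is isotopic to the identity, and the monodromy is a homomorphism
\begin{equation}\label{eq:monodromy}
\partrans:\Gamma_A\to\pi_0(\Symp(Y)),\qquad \partrans(\gamma_i)=T_i .
\end{equation}
Here $\Gamma_A$ is the orbifold fundamental group of the base. Choosing the sign of $\mathbf{c}$ so that $q\geq2$, it is
\[
\Gamma_A=\begin{cases}
\langle\gamma_0,\gamma_1,\gamma_\infty\mid\gamma_0\gamma_1\gamma_\infty=1\rangle\cong\Z*\Z & \text{if } p\geq2,\\
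\langle\gamma_0,\gamma_1,\gamma_\infty\mid\gamma_0\gamma_1\gamma_\infty=\gamma_0^v=1\rangle\cong\Z/v*\Z & \text{if } p=1.
\end{cases}
\]
To say that the circuit relation gives a presentation is to say that $\partrans$ is injective.

Kerr computed directed Fukaya categories of these pencils \cite{Kerr}, and \v{S}penko and Van den Bergh constructed the monodromy action on wrapped Fukaya categories for much more general sets $A$ \cite{SVdB}. Injectivity of symplectic monodromy is known in all dimensions for Milnor fibers of type $A$, by Khovanov and Seidel \cite{KS}. It is also known for the mirror quartic \cite{SS} and for several other families of surfaces and threefolds, for which see \cite{KSW}. For $\mathbf{c}=(5,-1,-1,-1,-1,-1)$ it can be seen on homology, by the theorem of Brav and Thomas \cite{BT}. We know of no earlier injectivity result for circuits of arbitrary dimension.

The answer depends on the weights. List the $a_i$ and the $b_j$ in nondecreasing order, and put $B_j=b_1+\dots+b_j$. Choose the sign of $\mathbf{c}$ so that $q\geq2$ and the weight $1$ occurs at least as often among the $b_j$ as among the $a_i$.

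\begin{defn}\label{defn:dense}
The circuit $A$ is \emph{dense} if $b_1=b_2=1$ and
\[
\min(a_1,b_{j+1})<B_j\quad\text{for all }2\leq j<q .
\]
It is \emph{sparse} if $b_1>1$, or if $\min(a_1,b_{j+1})>B_j$ for some $1\leq j<q$.
\end{defn}

Every circuit with a unimodular triangulation is dense, since then all $b_j=1$. So is every circuit for which $\mathbf{c}$ contains the entries $1,-1,-1$, whatever the other entries are. For $d=2$ the only dense circuits are those of the lantern and the star. The following is a short form of Theorem~\ref{thm:main} and Corollary~\ref{cor:framed}.

\begin{thm}\label{thm:intro}
Let $A$ be a circuit affinely spanning $\Z^d$, with $d\geq3$.
\begin{itemize}
\item[(i)] If $A$ is dense then $\partrans$ is injective, and the only elements of $\Gamma_A$ which preserve the Lagrangian isotopy class of $L$ are the powers of $\gamma_1$. If moreover $p\geq2$, the subgroup generated by $T_0,T_1,T_\infty$ in the framed mapping class group of \cite{DKK} is $(\Z*\Z)\times\langle\tau(\mathbf{x})\rangle$.
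\item[(ii)] If $A$ is sparse then $\partrans$ is not injective. For an explicit $0<k<v$, the twists $T_1$ and $T_0^kT_1T_0^{-k}$ commute or satisfy the braid relation.
\end{itemize}
\end{thm}

The classification is not complete. A circuit which is neither dense nor sparse has $a_1=b_1=1<b_2$, or has $\min(a_1,b_{j+1})=B_j$ for some $j\geq2$. We do not decide these cases of equality.

When $d$ is odd, $T_1$ has finite order up to smooth isotopy \cite{KRW}, so part (i) cannot be detected by smooth topology. We use Floer cohomology, which treats both parities at once. The first step is to write the pencil, on a Zariski open set, as a product of functions of one variable. This iterates the fiber product decomposition of \cite{Kerr}, from which we also take the use of spiral vanishing paths. The thimbles become products of plane curves, and we can list all intersection points of the spheres $T_0^kL$ with their homology classes in the ambient torus. The resulting counts are those suggested by the algebras in \cite{AKO,Kerr}, and the grading by homology classes is the one used by Sheridan \cite{Sheridan}. Part (ii) is read off from this list. For part (i) we pass to an infinite cyclic cover and apply the following criterion, a special case of Theorem~\ref{thm:free}.

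\begin{thm}
Let $L_1,\dots,L_m$, $m\geq2$, be Lagrangian spheres of dimension at least two in a symplectic manifold $M$. Let $\tilde M\to M$ be an infinite cyclic cover which is exhausted by Liouville domains and has $c_1=0$, and let $S_{j,r}$, $r\in\Z$, be the successive lifts of $L_j$. Suppose that, for all $i\neq j$, we have $HF(S_{i,0},S_{j,1})\neq0$, and $S_{i,0}\cap S_{j,r}=\emptyset$ when $|r|\geq2$. Then the Dehn twists about the $L_j$ freely generate a free subgroup of $\pi_0(\Symp(M))$.
\end{thm}

The closest result is Keating's theorem on pairs of twists \cite{Keating}, and like hers our proof iterates Seidel's exact sequence. Criteria for more than two twists were given by Hamidi-Tehrani for surfaces \cite{HT} and, under a formality hypothesis, by Kim for spherical twists \cite{Kim}. The idea of playing ping-pong with the extreme terms of an extra grading appears in work of Licata \cite{Licata}. In our setting the cover supplies that grading, and nothing needs to be known about products or formality.

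\section{The circuit group}

In this section we count the intersections of the vanishing cycles of a circuit pencil and deduce the main theorem. We then give examples, and finish with a remark on regeneration. The facts we need about parallel transport are proved in Appendix~\ref{sec:prelim}, and the freeness criterion in Appendix~\ref{sec:free}. Throughout, $A$ is as in \eqref{eq:weights}, with $d\geq3$ and $q\geq2$.

\subsection{Circuit pencils}\label{sec:pencil}

In this subsection the $a_i$ and the $b_j$ may be listed in any order. Let $\T=(\C^*)^{p+q}/\C^*$ have homogeneous coordinates $x_1,\dots,x_p,y_1,\dots,y_q$, and put
\[
P=\Big\{\sum x_i=\sum y_j\Big\}\subset\T,\qquad F=\prod_i(x_i/a_i)^{a_i}\prod_j(y_j/b_j)^{-b_j}.
\]
After a translation, the monomials in $A$ identify a level set of $F$ in $\T$ with $(\C^*)^d$. They identify $Y_t=P\cap F^{-1}(t)$ with the zero set of a Laurent polynomial with support $A$. Thus $F:P\to\C^*$ is the pencil of \cite[Section~2.1]{DKK} with its boundary removed. It has one critical point $o=[a:b]$, which is nondegenerate, and $F(o)=1$. This can also be seen from Lemmas~\ref{lem:transport} and~\ref{lem:product}.

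Let $\textnormal{Log}:\T\to\R^{d+1}$ be the coordinatewise logarithm of the modulus, fix a Euclidean norm, and set $\psi_0=|\textnormal{Log}|^2$. We use the complete, translation invariant K\"ahler form $\omega=dd^c\psi_0$. A K\"ahler form $dd^c\psi$ on $P$ will be called \emph{admissible} if $\psi-\psi_0$ has compact support. By Lemma~\ref{lem:moser}, statements about isotopy classes of vanishing cycles and their twists may be checked with any admissible form.

Take $t_0=e^{-1}$ as base point and let $Y=Y_{t_0}$. We write $\pi_0(\Symp(Y))$ for the group of symplectomorphisms up to symplectic isotopy, with no condition at infinity, and $\simeq$ for Lagrangian isotopy. Let $\gamma_0$ be the counterclockwise circle $|t|=t_0$, let $\gamma_1$ be the loop which reaches $1$ along the real axis and encircles it, and put $\gamma_\infty=(\gamma_0\gamma_1)^{-1}$. Loops are composed like maps. By Lemma~\ref{lem:transport}, parallel transport defines the homomorphism \eqref{eq:monodromy}.

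For $k\in\Z$, consider the spiral
\[
\sigma_k(s)=\exp\big((-1+2\pi\ii k)s\big),\qquad s\geq0 .
\]
Let $\Delta_k\subset P$ be the thimble of $\sigma_k|_{[0,1]}$ and $L_k=\partial\Delta_k\subset Y$ its vanishing cycle, so that $L_0=L$. If $k$ varies through real values, the endpoint of the path travels along $\gamma_0$. Hence
\begin{equation}\label{eq:delta}
L_k\simeq T_0^kL_0,\qquad \partrans(\delta_k)=\tau_{L_k},\quad\text{where }\delta_k=\gamma_0^k\gamma_1\gamma_0^{-k}.
\end{equation}
Let $I=\Z$ if $p\geq2$ and $I=\{0,\dots,v-1\}$ if $p=1$. The elements $\delta_k$, $k\in I$, freely generate the normal closure of $\gamma_1$ in the free product $\Gamma_A$.

We now introduce coordinates in which the $\Delta_k$ can be drawn. Let $P^\circ\subset P$ be the set where no partial sum $x_1+\dots+x_i$ or $y_1+\dots+y_j$ vanishes, and put
\[
\xi_i=\frac{x_i}{x_1+\dots+x_i}\quad(2\leq i\leq p),\qquad \eta_j=\frac{y_j}{y_1+\dots+y_j}\quad(2\leq j\leq q).
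\]
Let $C=\C-\{0,1\}$. For positive integers $m,m'$, the function $\zeta^m(1-\zeta)^{m'}$ has a single critical point $\zeta_0=m/(m+m')$ in $C$, and it is nondegenerate. Let $h_{m,m'}$ be the constant multiple of this function which equals $1$ at $\zeta_0$.

\begin{lem}\label{lem:product}
The coordinates $\xi_i,\eta_j$ identify $P^\circ$ with $C^d$, and
\[
F=\prod_{i=2}^p h_{a_i,\,a_1+\dots+a_{i-1}}(\xi_i)\ \prod_{j=2}^q h_{b_j,\,b_1+\dots+b_{j-1}}(\eta_j)^{-1}.
\]
There is a product K\"ahler form on $C^d$ which agrees, near any given compact set, with a positive multiple of an admissible form.
\end{lem}

\begin{proof}
Normalize $\sum x_i=\sum y_j=1$ and put $\xi_1=\eta_1=1$. The inverse of the coordinate map is
\begin{equation}\label{eq:inverse}
x_i=\xi_i\prod_{l>i}(1-\xi_l),\qquad y_j=\eta_j\prod_{l>j}(1-\eta_l).
\end{equation}
This gives the formula for $F$ up to a constant, and both sides equal $1$ at $o$. The reciprocal of each of the $d$ coordinates $\zeta$ is regular on $P$, and $P-P^\circ$ is the set where one of these reciprocals vanishes. So
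\[
\varphi=\sum_\zeta\log\big(|\zeta|^{-4}+|\zeta|^{-2}\big)
\]
is a continuous function $P\to[-\infty,\infty)$ which is finite exactly on $P^\circ$. There $dd^c\varphi=\sum_\zeta dd^c\log(1+|\zeta|^2)$ is a product K\"ahler form, and Lemma~\ref{lem:patch} applies.
\end{proof}

Consider one factor $g=h^{\pm1}:C\to\C^*$, where $h=h_{m,m'}$. The whole spiral $\sigma_k$ has two lifts starting at $\zeta_0$. Their union $\Delta_k^g$ is a smooth, properly embedded line, with a coordinate $r$ in which $g=\sigma_k(r^2)$. For $k<l$ and $z\in\Delta^g_k\cap\Delta^g_l$, let $[z]\in H_1(C)$ be the class of the loop which runs from $\zeta_0$ to $z$ in $\Delta^g_l$ and returns in $\Delta_k^g$. We write homology multiplicatively, and let $\mu$ and $\nu$ be the counterclockwise loops around $0$ and $1$.

\begin{lem}\label{lem:curve}
For $k<l$, the lines $\Delta_k^g$ and $\Delta^g_l$ are transverse. The sum of the classes of their intersection points is the power series expansion of
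\[
\frac{1-\mu\nu}{(1-\mu)(1-\nu)}\quad\text{if }g=h,\qquad\quad
\frac{(1+\mu^{-1})(1+\nu^{-1})}{1-\mu^{-1}\nu^{-1}}\quad\text{if }g=h^{-1},
\]
in $\mu,\nu$ and in $\mu^{-1},\nu^{-1}$ respectively. If such a point $z$ lies over $\sigma_k(s)$, then $g$ has winding number $(l-k)s$ along $[z]$.
\end{lem}

\begin{proof}
Away from $\zeta_0$, the function $\log g$ is a local coordinate in which the two curves are straight, with directions $-1+2\pi\ii k$ and $-1+2\pi\ii l$. At $\zeta_0$ we use $\sqrt{\log g}$ and obtain square roots of these directions. This proves transversality. Since $|\sigma_k(s)|=e^{-s}$, an intersection point has the same parameter $s$ on both curves. This proves the last assertion, and shows that $e=(l-k)s$ is an integer.

The curve $|h|=1$ is a figure eight with node $\zeta_0$, whose lobes surround $0$ and $1$. The region $\Omega=\{|g|<1\}\subset C$ is an unramified cover of the punctured unit disc. It has two corners at $\zeta_0$, and one half of each line issues from each corner. The loop which goes out along $\sigma_l$ to the parameter $s$ and returns along $\sigma_k$ is homotopic to $e$ turns around the unit circle. We lift this homotopy, regarding the two corners as distinct boundary points of $\Omega$. It follows that the intersection points other than $\zeta_0$ correspond bijectively to the nonconstant paths which follow $\partial\Omega$, in the direction of increasing $\arg g$, from a corner to a corner. The class of the point is the class of the path.

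If $g=h$, then $\Omega$ consists of the insides of the two lobes, each with one corner. The paths go around one lobe counterclockwise some number of times. Including $\zeta_0$, the sum is $1+\sum_{r\geq1}(\mu^r+\nu^r)$. If $g=h^{-1}$, then $\Omega$ is the outside of the figure eight. The paths traverse the two lobes alternately and clockwise, beginning with either one. The sum is
\[
1+\big(\mu^{-1}+\nu^{-1}+2\mu^{-1}\nu^{-1}\big)\sum_{r\geq0}(\mu\nu)^{-r}.
\]
These are the two stated series.
\end{proof}

Let $\alpha_i\in H_1(\T)$ be the loop on which $x_i$ turns once counterclockwise, and $\beta_j$ the loop on which $y_j$ turns once clockwise. Put $\bar\alpha_i=\alpha_1\cdots\alpha_i$ and $\bar\beta_j=\beta_1\cdots\beta_j$. The $\alpha_i$ and $\beta_j$ generate $H_1(\T)$ subject to the single relation $\bar\alpha_p=\bar\beta_q$. The \emph{degree} of a class is the winding number of $F$ along it, so $\deg\alpha_i=a_i$ and $\deg\beta_j=b_j$. For $k<l$ and $z\in L_k\cap L_l$, let $[z]\in H_1(\T)$ be the class of a loop which runs from $o$ to $z$ in $\Delta_l$ and returns in $\Delta_k$.

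\begin{prop}\label{prop:count}
Let $J\subset\Z$ be finite. There is an admissible form for which the spheres $L_k$, $k\in J$, are pairwise transverse and, for $k<l$ in $J$, the sum $\sum_{z\in L_k\cap L_l}[z]$ is the part of degree $l-k$ of the series
\begin{equation}\label{eq:series}
\Phi=\frac{\prod_{j=1}^q(1+\beta_j)}{\prod_{i=1}^p(1-\alpha_i)}\ \prod_{j=2}^{q-1}\frac{1+\bar\beta_j}{1-\bar\beta_j}.
\end{equation}
\end{prop}

\begin{proof}
The product of the lines $\Delta_k^g$ over the $d$ factors $g$ of $F$ is Lagrangian for any product form, and on it $F=\sigma_k(\sum_g r_g^2)$. Choose an admissible form which is a product near the balls $\{\sum_g r_g^2\leq1\}$ for all $k\in J$. A Lagrangian lying over a path is invariant under parallel transport, because the horizontal lifts of the path are the characteristics of its preimage. So these balls are the thimbles $\Delta_k$. They are pairwise transverse by Lemma~\ref{lem:curve}. Hence the tangent spaces of their boundaries also meet trivially, which means that the $L_k$ are transverse in $Y$.

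A point of $L_k\cap L_l$ is a choice of a point of $\Delta^g_k\cap\Delta_l^g$ for each $g$, subject to $\sum_g r_g^2=1$. By Lemma~\ref{lem:curve} this condition says that the total degree is $l-k$. It remains to multiply the series in that lemma. By \eqref{eq:inverse}, for the factor $\xi_i$ the classes $\mu,\nu$ map to $\alpha_i,\bar\alpha_{i-1}$. For the factor $\eta_j$ the classes $\mu^{-1},\nu^{-1}$ map to $\beta_j,\bar\beta_{j-1}$. We have
\begin{align*}
\prod_{i=2}^p\frac{1-\bar\alpha_i}{(1-\alpha_i)(1-\bar\alpha_{i-1})}&=\frac{1-\bar\alpha_p}{\prod_{i=1}^p(1-\alpha_i)},\\
\prod_{j=2}^q\frac{(1+\beta_j)(1+\bar\beta_{j-1})}{1-\bar\beta_j}&=\frac{\prod_{j=1}^q(1+\beta_j)}{1-\bar\beta_q}\ \prod_{j=2}^{q-1}\frac{1+\bar\beta_j}{1-\bar\beta_j}.
\end{align*}
As $\bar\alpha_p=\bar\beta_q$, the product of these is $\Phi$.
\end{proof}

The last product in \eqref{eq:series} depends on the order of the $b_j$, but it is congruent to $1$ modulo $2$. We will use one order for dense circuits and another for sparse ones.

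\subsection{Generators and relations}

We return to the conventions of Definition~\ref{defn:dense}. Density is used through the following elementary fact.

\begin{lem}\label{lem:sums}
Suppose $A$ is dense and $k<l$ lie in $I$. Then $l-k-1=ma_1+\sum_{j\in E}b_j$ for some integer $m\geq0$ and some $E\subset\{3,\dots,q\}$.
\end{lem}

\begin{proof}
If $p\geq2$, then $B_q>a_1$, and we let $j\geq2$ be the least index with $B_j>a_1$. If $p=1$, let $j=q$. For $2\leq i<j$ we have $B_i\leq a_1$, so density gives
\[
b_{i+1}\leq B_i-1=1+b_3+\dots+b_i .
\]
By induction, every integer from $0$ to $B_j-2$ is the sum of a subcollection of $b_3,\dots,b_j$. If $p\geq2$, this range contains every remainder modulo $a_1$. If $p=1$, it contains $l-k-1$, which is at most $v-2$.
\end{proof}

Let $\tilde Y=\{(z,\lambda)\in Y\times\C: e^\lambda=y_2/y_1\}$, an infinite cyclic cover of $Y$. For small $\varepsilon>0$, the function
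\[
\psi_0-\varepsilon\,\textnormal{Re}(\lambda^2)=\psi_0-\varepsilon(\textnormal{Re}\,\lambda)^2+\varepsilon(\textnormal{Im}\,\lambda)^2
\]
is an exhausting potential for the pullback of $\omega$, and the same construction works for any admissible form. So $\tilde Y$ is exhausted by Liouville domains. Its canonical bundle is trivialized by a residue form.

Suppose $A$ is dense. Then $y_2/y_1=1$ at $o$, and we let $\lambda_k$ be the branch of $\log(y_2/y_1)$ on the ball $\Delta_k$ which vanishes at $o$. Define $S_{k,r}\subset\tilde Y$ to be the graph of $\lambda_k+2\pi\ii r$ over $L_k$. Floer cohomology is taken with coefficients in $\Z/2$.

\begin{prop}\label{prop:cover}
Suppose $A$ is dense and $J\subset I$ is finite. For the form of Proposition~\ref{prop:count} and distinct $k,l\in J$, we have $S_{l,0}\cap S_{k,r}=\emptyset$ if $|r|\geq2$, and $HF(S_{l,0},S_{k,r})\neq0$ if $|r|=1$.
\end{prop}

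\begin{proof}
By duality and translation we may assume $k<l$. Let $\chi:H_1(\T)\to\Z$ be the winding number of $y_2/y_1$. Then $\chi(\beta_1)=1$ and $\chi(\beta_2)=-1$, while $\chi$ vanishes on the other generators and on $\bar\beta_j$ for $j\geq2$. At $z\in L_k\cap L_l$ we have $\lambda_l-\lambda_k=2\pi\ii\chi([z])$. So the points of $S_{l,0}\cap S_{k,r}$ correspond to those $z$ with $\chi([z])=r$. Every term of \eqref{eq:series} has $|\chi|\leq1$, which proves the first claim.

If a Floer strip joins the points over $z$ and $z'$, its boundary projects to a null-homologous loop representing $([z][z']^{-1})^{\pm1}$. Thus the Floer complex is a direct sum indexed by the classes $[z]$, and a summand of odd dimension has nonzero cohomology. Modulo $2$, the terms of $\Phi$ with $\chi=1$ add up to
\[
\beta_1\,\frac{\prod_{j\geq3}(1+\beta_j)}{\prod_i(1-\alpha_i)} .
\]
The generators other than $\beta_2$ form a basis of $H_1(\T)$, so every class which occurs in this series has coefficient $1$. By Lemma~\ref{lem:sums}, one such class has degree $l-k$, namely $\beta_1\alpha_1^m\prod_{j\in E}\beta_j$. This proves the claim for $r=1$. For $r=-1$, exchange $\beta_1$ and $\beta_2$.
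\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $A$ be a circuit affinely spanning $\Z^d$, with $d\geq3$.
\begin{itemize}
\item[(i)] Suppose $A$ is dense and $\gamma\in\Gamma_A$. Then $\partrans(\gamma)L\simeq L$ if and only if $\gamma$ is a power of $\gamma_1$. In particular, $\partrans$ is injective.
\item[(ii)] If $b_1>1$, then $T_1$ commutes with $T_0T_1T_0^{-1}$. If $k=B_j<\min(a_1,b_{j+1})$ for some $1\leq j<q$, then $T_1$ and $T'=T_0^kT_1T_0^{-k}$ satisfy $T_1T'T_1=T'T_1T'$. In both cases $\partrans$ is not injective.
\end{itemize}
\end{thm}

\begin{proof}
(i) The twist $T_1$ preserves $L$. Conversely, any element of $\Gamma_A$ can be written as
\[
\gamma=w\,\delta_k^e\,\gamma_0^k=w\,\gamma_0^k\,\gamma_1^e ,
\]
where $k\in I$, $e\in\Z$, and $w$ is a reduced word in the $\delta_j$, $j\in I$, which does not end in a power of $\delta_k$. By \eqref{eq:delta}, $\partrans(\gamma)L$ is obtained from $L_k$ by applying the corresponding word in the twists $\tau_{L_j}$. Choose a finite set $J\subset I$ containing $0$, $1$, $k$ and all indices which occur in $w$. By Proposition~\ref{prop:cover}, Theorem~\ref{thm:free} applies to the spheres $L_j$, $j\in J$. It shows that $\partrans(\gamma)L\simeq L_0$ only if $w$ is empty and $k=0$, that is, only if $\gamma=\gamma_1^e$. The kernel of $\partrans$ is therefore contained in $\langle\delta_0\rangle$. Being normal, it is also contained in $\langle\delta_1\rangle$, so it is trivial.

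(ii) Apply Proposition~\ref{prop:count} with the $b_j$ listed in the reverse order. Every nonconstant term of the last product in \eqref{eq:series} then has degree greater than the largest weight $b_q$. Hence, for $1\leq k\leq b_q$, there is an admissible form for which $L_0$ and $L_k$ meet transversely in $N_k$ points, where
\[
\sum_{k\geq0} N_ku^k=\frac{\prod_j(1+u^{b_j})}{\prod_i(1-u^{a_i})}.
\]
If $b_1>1$, no weight equals $1$ and $N_1=0$. Twists about disjoint spheres commute. If $k=B_j<\min(a_1,b_{j+1})$, the only contribution to $N_k$ is $u^{b_1}\cdots u^{b_j}$, so $N_k=1$. Twists about two spheres which meet transversely in a single point satisfy the braid relation \cite[Appendix]{Seidel99}, \cite[Section~6]{KS}. In both cases the index $k$ satisfies $0<k<v$. So $\delta_0$ and $\delta_k$ generate a free group of rank two, and the relation fails in $\Gamma_A$.
\end{proof}

In \cite{DKK} the maps $T_i$ are defined on the closure $\mathcal{Z}$ of $Y$ in a toric stack, and are regarded as elements of a framed mapping class group $\pi_0(\Symp^{\mathbf{F}}(\mathcal{Z},\partial\mathcal{Z}))$. We need only three features of that setting. The form on the fibers is, up to isotopy, the restriction of a toric K\"ahler form, which has a global potential on $\T$. Parallel transport and all isotopies preserve $\partial\mathcal{Z}$. The boundary rotations are central, and are time one maps of Hamiltonian flows which preserve $\partial\mathcal{Z}$.

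\begin{cor}\label{cor:framed}
Suppose $A$ is dense. If a word in $T_0,T_1,T_\infty$ equals a boundary rotation in $\pi_0(\Symp^{\mathbf{F}}(\mathcal{Z},\partial\mathcal{Z}))$, then the same word in $\gamma_0,\gamma_1,\gamma_\infty$ is trivial in $\Gamma_A$. If $p\geq2$, then $T_0$ and $T_1$ freely generate a free group and
\[
\langle T_0,T_1,T_\infty\rangle=\langle T_0,T_1\rangle\times\langle\tau(\mathbf{x})\rangle .
\]
\end{cor}

\begin{proof}
More generally, let $dd^c\varphi$ be any K\"ahler form on $P$ with a global potential. Suppose its smooth fibers are given a symplectic connection whose parallel transport is everywhere defined. The loops whose monodromy is symplectically isotopic to the identity form a normal subgroup of $\pi_1(\C-\{0,1\})$. We claim that its image in $\Gamma_A$ is trivial. As in the last proof, it suffices to show that each such loop $\gamma$ maps into $\langle\gamma_1\rangle$.

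Move the base point along the real axis so close to $1$ that the thimble for $dd^c\varphi$ is defined, and let $L'$ be its boundary. Transport $L'$ around $\gamma$, and then follow the isotopy to the identity. This gives a family of Lagrangian spheres in the fibers over $\gamma$ which begins and ends at $L'$. The family and the thimble lie in a compact set. By Lemma~\ref{lem:patch}, some admissible form is a multiple of $dd^c\varphi$ near this set. For that form $L'$ is still the vanishing cycle, and the family shows that transport around $\gamma$ preserves its Lagrangian isotopy class. Lemma~\ref{lem:moser} and Theorem~\ref{thm:main}(i) now give the claim.

Restricting to $\mathcal{Z}-\partial\mathcal{Z}$ proves the first statement. For $p\geq2$ it follows that $\langle T_0,T_1\rangle$ is free of rank two and meets the central subgroup $\langle\tau(\mathbf{x})\rangle$ trivially. The circuit relation $T_0T_1T_\infty=\tau(\mathbf{x})$ of \cite{DKK} gives the rest.
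\end{proof}

\subsection{Examples}

We consider three families. The first two continue the lantern and star relations to higher dimensions, and the third shows the passage from dense to sparse.

\subsubsection{Circuits of signature $(p,p)$}
Let $p=q\geq3$ and let all weights equal $1$. The two triangulations are related by the standard flop of $\p^{p-1}$, and $Y$ has complex dimension $2p-3$. Just as for the four-punctured sphere, the monodromy group is free on $T_0$ and $T_1$. The twists about the spheres $T_0^kL$, $k\in\Z$, satisfy no relations at all.

\subsubsection{Circuits of signature $(1,d+1)$}
Let $\mathbf{c}=(d+1,-1,\dots,-1)$. Then $Y$ is a smooth fiber of the mirror potential
\[
W=z_1+\dots+z_d+\frac{1}{z_1\cdots z_d}
\]
of $\p^d$, and the monodromy group is $\Z/(d+1)*\Z$. The spheres $L_0,\dots,L_d$ are the vanishing cycles of the radial paths to the critical values of $W$. Their twists generate a free group of rank $d+1$. In other words, the symplectic monodromy of $W$ is faithful.

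\subsubsection{Weighted projective spaces}
Let $\mathbf{c}=(d+m,-1,\dots,-1,-m)$, with $d$ entries equal to $-1$. This gives the mirror of $\p(1,\dots,1,m)$. If $m<d$, the circuit is dense and the monodromy group is $\Z/(d+m)*\Z$. If $m>d$, it is sparse, and the twists about $L_0$ and $L_d$ satisfy the braid relation. Only the case $m=d$ is left open.

\subsection{Regeneration}

In \cite[Section~2.3]{DKK}, circuit relations are carried to hypersurfaces with larger Newton polytopes by adding small monomials. The larger hypersurface has more room for isotopies, so new relations could in principle appear. For the twists of a dense circuit they do not.

\begin{cor}
Suppose $A$ is dense and $J\subset I$ is a finite set with at least two elements. Let $f$ be a Laurent polynomial defining $Y$, and let $f'$ be any Laurent polynomial. For every sufficiently small $\varepsilon$ such that $Y'=\{f+\varepsilon f'=0\}\subset(\C^*)^d$ is nonsingular, the spheres $L_k$, $k\in J$, deform to Lagrangian spheres in $Y'$ whose twists freely generate a free subgroup of $\pi_0(\Symp(Y'))$.
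\end{cor}

\begin{proof}
By Lemma~\ref{lem:moser} we may isotope the $L_k$ in $(Y,\omega)$ so that they meet as in Proposition~\ref{prop:count}. Parallel transport in $\varepsilon$ embeds a compact neighborhood of their union symplectically in $Y'$, by a map close to the inclusion in $(\C^*)^d$. The cover $\tilde Y$ is pulled back from the torus, so there is a corresponding cover of $Y'$. It is exhausted by Liouville domains and has $c_1=0$, for the same reasons as before. The proof of Proposition~\ref{prop:cover} used only the intersection points and the classes, in the torus, of loops in $L_k\cup L_l$. These are unchanged, so Theorem~\ref{thm:free} applies in $Y'$.
\end{proof}

\appendix

\section{Symplectic preliminaries}\label{sec:prelim}

Since the fibers of $F$ are not compact, we must check that parallel transport exists. We do this first, and then explain how the K\"ahler form may be changed on a compact set. The notation is that of Section~\ref{sec:pencil}.

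\subsection{Parallel transport}

\begin{lem}\label{lem:transport}
For any admissible form, parallel transport for $F:P\to\C^*$ is defined along every path in $\C-\{0,1\}$. If $p=1$, then $T_0^v$ is symplectically isotopic to the identity.
\end{lem}

\begin{proof}
Logarithmic differentials identify each cotangent space of $\T$ with the hyperplane $H\subset\C^{p+q}$ of vectors with sum zero. The covector $d\log F$ is $\mathbf{c}$, and the conormal line of $P$ at $[x:y]$ is spanned by $(x,-y)$. So the $\omega$-norm of $d\log F|_P$ is the distance from $\mathbf{c}$ to this line. This distance is a continuous function on the compact space $\p(H)$ and vanishes only at $[\mathbf{c}]$, which corresponds to $o$. Hence the horizontal lift of $\partial/\partial\log t$ is bounded outside any neighborhood of $o$. This remains true if the form is changed on a compact set. Since $P$ is complete, the first claim follows.

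Let $p=1$, and consider $W=(y_1+\dots+y_q)/x_1$ on $G=F^{-1}(1)\subset\T$. Multiplying $x_1$ by $s\in\C^*$ is a translation of $\T$ which takes $W^{-1}(s)$ to $Y_{s^v}$. In the chart $x_1=1$, the set $G$ is closed in $\C^q$, and the norm of $dW$ is comparable to the distance from $y$ to the line $\C b$. It vanishes only where $W^v=1$. Since $\sum b_j\neq0$, the set where $|W|\leq1$ and $|dW|\leq1$ is compact. Therefore $W$ has bounded horizontal lifts over the disc $|s|\leq e^{-1/v}$, and its monodromy around the boundary circle is isotopic to the identity. The pullback of the connection of $F$ is a second symplectic connection over this circle, also with bounded lifts, and its monodromy is $T_0^v$. Convex combinations of the two are again bounded symplectic connections, and give the required isotopy.
\end{proof}

It follows that every path which leaves $1$ and then stays in $\C-\{0,1\}$ has a vanishing cycle. The symplectic Picard--Lefschetz theorem says that the monodromy of the associated loop is isotopic to the Dehn twist about this cycle \cite[Section~1]{Seidel03}, \cite[Section~16]{Seidel08}. It needs no further condition at infinity, because away from the cycle the monodromy tends smoothly to the identity as the loop around $1$ shrinks.

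We have also used the following consequence. If $X_s\subset Y_{\gamma(s)}$, $0\leq s\leq1$, is a smooth family of Lagrangian spheres over a path $\gamma$, then $X_1$ is Lagrangian isotopic to the parallel transport of $X_0$. To see this, transport every $X_s$ to the last fiber.

\subsection{Admissible forms}

\begin{lem}\label{lem:moser}
Let $\omega'$ be admissible. There is a symplectomorphism $(Y,\omega)\to(Y,\omega')$, smoothly isotopic to the identity with compact support, which matches the vanishing cycles of every path up to Lagrangian isotopy, and their Dehn twists up to symplectic isotopy.
\end{lem}

\begin{proof}
The forms $\omega_s=(1-s)\omega+s\omega'$ are admissible, and $\omega'-\omega$ has a compactly supported primitive. Moser's argument gives a compactly supported isotopy $\phi_s$ of $Y$ with $\phi_s^*\omega_s=\omega$. The vanishing cycle $V_s$ of a given path, with its parametrization, depends smoothly on $s$. So $\phi_s^{-1}(V_s)$ is an isotopy of parametrized Lagrangian spheres in $(Y,\omega)$.
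\end{proof}

\begin{lem}\label{lem:patch}
Let $\varphi:P\to[-\infty,\infty)$ be continuous, and suppose it is smooth and strictly plurisubharmonic on the open set $U$ where it is finite. For any compact $K\subset U$, some admissible form agrees near $K$ with a positive multiple of $dd^c\varphi$.
\end{lem}

\begin{proof}
We use a regularized maximum \cite[Lemma~I.5.18]{Demailly}. This operation takes two smooth strictly plurisubharmonic functions to a third, which equals their maximum wherever they differ by at least $1$. Choose $R$ with $\psi_0<R-2$ on $K$. Choose $\varepsilon>0$ so that $\varepsilon\varphi>-1$ on $K$ and $\varepsilon\varphi<1$ on the compact set $\{\psi_0\leq R+3\}$. Let $\psi$ be the regularized maximum of $\varepsilon\varphi+R$ and $\psi_0$ on $\{\psi_0<R+3\}$. It equals $\varepsilon\varphi+R$ near $K$. It equals $\psi_0$ near $P-U$ and wherever $\psi_0>R+2$. Extending it by $\psi_0$ gives the potential of an admissible form.
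\end{proof}

\section{Free groups of Dehn twists}\label{sec:free}

This appendix is independent of the rest of the paper. We first show that a certain Floer group cannot be cancelled by any power of a Dehn twist. We then use this to follow a sphere as it spreads through an infinite cyclic cover.

\subsection{Powers of a twist}

Let $\tilde M$ be an exact symplectic manifold of dimension $2n\geq4$ which is exhausted by Liouville domains and has $c_1=0$. A Lagrangian sphere in $\tilde M$ is simply connected. So it is exact and admits a grading, and its Lagrangian isotopies are Hamiltonian. Two such spheres have $\Z$-graded Floer cohomology $HF^*(X',X)$ over $\Z/2$, which can be computed in any of the domains that contains them. Up to a shift, it is invariant under Lagrangian isotopy and dual to $HF^*(X,X')$.

We use two theorems of Seidel. For graded Lagrangian spheres $S,X,X'$ there is a long exact sequence
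\begin{equation}\label{eq:les}
\cdots\to\big(HF(S,X)\otimes HF(X',S)\big)^*\to HF^*(X',X)\to HF^*(X',\tau_SX)\to\cdots
\end{equation}
whose connecting map has degree $1$ \cite{Seidel03}, \cite[Corollary~17.17]{Seidel08}. Also, $\tau_SS=S[1-n]$ as a graded Lagrangian \cite[Section~5]{Seidel00}. Equivalently, $HF^*(S,\tau_SX)\cong HF^{*-(n-1)}(S,X)$.

\begin{lem}\label{lem:power}
Suppose $HF(X',X)=0$, while $HF(X',S)$ and $HF(S,X)$ are nonzero. Then $HF(X',\tau_S^kX)\neq0$ for all $k\neq0$.
\end{lem}

\begin{proof}
Let $m$ be the lowest degree in which $V=HF(S,X)\otimes HF(X',S)$ is nonzero, and put $H_i=HF(X',\tau_S^iX)$. As $H_0=0$, the sequence \eqref{eq:les} gives $H_1^{m-1}\cong V^m\neq0$. For $i\geq1$, the same sequence with $\tau_S^iX$ in place of $X$ contains
\[
V^{m-1-i(n-1)}\to H_i^{m-1}\to H_{i+1}^{m-1}.
\]
The first group vanishes, so the second map is injective. This proves the lemma for $k>0$. For $k<0$, the group $HF(X',\tau_S^kX)$ is dual to $HF(X,\tau_S^{-k}X')$, and the hypotheses are symmetric in $X$ and $X'$.
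\end{proof}

\subsection{The freeness criterion}

Suppose now that $\tilde M\to M$ is a covering of symplectic manifolds with group $\Z$. Let $L_j$, $j\in J$, be Lagrangian spheres in $M$, where $2\leq|J|<\infty$, and let $\tau_j$ be a Dehn twist about $L_j$. Choose a lift $S_{j,0}$ of each $L_j$, and write $S_{j,r}$ for its translate by $r$.

\begin{thm}\label{thm:free}
Assume that, for all distinct $i,j\in J$,
\begin{itemize}
\item[(a)] $S_{i,0}\cap S_{j,r}=\emptyset$ whenever $|r|\geq2$,
\item[(b)] $HF(S_{i,0},S_{j,1})\neq0$.
\end{itemize}
Let $j_0,\dots,j_m\in J$ have no two consecutive terms equal, and let $k_1,\dots,k_m$ be nonzero integers. If
\[
\tau_{j_m}^{k_m}\cdots\tau_{j_1}^{k_1}(L_{j_0})\simeq L_i
\]
for some $i\in J$, then $m=0$ and $i=j_0$. In particular, the $\tau_j$ freely generate a free subgroup of $\pi_0(\Symp(M))$.
\end{thm}

\begin{proof}
For fixed $j$ the spheres $S_{j,r}$ are disjoint, and $\tau_j$ lifts to the locally finite product $\tilde\tau_j=\prod_r\tau_{j,r}$ of the commuting twists about them. We take the supports so thin that $\tau_{j,r}$ fixes each $S_{l,s}$ which is disjoint from $S_{j,r}$.

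Say that a Lagrangian sphere $X\subset\tilde M$ has \emph{front} $(i,r)$ if
\begin{itemize}
\item $HF(S_{l,s},X)=0$ for all $l\in J$ and all $s>r$, and
\item $HF(S_{l,r},X)=0$ if and only if $l=i$.
\end{itemize}
Since $|J|\geq2$, a sphere has at most one front, and the front is invariant under Lagrangian isotopy. By (a) and (b), the sphere $S_{i,r}$ has front $(i,r+1)$.

We claim that if $X$ has front $(i,r)$, $j\neq i$ and $k\neq0$, then $\tilde\tau_j^kX$ has front $(j,r+1)$. Let $S'=S_{l,s}$ with $s\geq r+1$. Since $X$ is compact, we can write
\[
\tilde\tau_j^kX=\phi_-\,\phi_+\,\tau_{j,r}^kX ,
\]
where $\phi_-$ and $\phi_+$ are finite products of powers of the $\tau_{j,u}$, with $u<r$ and $u>r$ respectively. By (a), $\phi_-$ fixes $S'$. Now let $u>r$. All factors of $\tilde\tau_j$ preserve $S_{j,u}$, and $HF(S_{j,u},X)=0$. So $HF(S_{j,u},X'')=0$ for every sphere $X''$ obtained from $X$ by these factors and their inverses. By \eqref{eq:les}, applying $\tau_{j,u}^{\pm1}$ to such a sphere does not change its Floer cohomology with $S'$. We conclude that
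\[
HF(S',\tilde\tau_j^kX)\cong HF(S',\tau_{j,r}^kX).
\]
If $s>r+1$ or $l=j$, then $\tau_{j,r}$ fixes $S'$, and this group is $HF(S',X)=0$. If $s=r+1$ and $l\neq j$, then $HF(S',X)=0$, while $HF(S',S_{j,r})\neq0$ by (b) and $HF(S_{j,r},X)\neq0$ because $j\neq i$. So the group is nonzero by Lemma~\ref{lem:power}. This proves the claim.

By induction, the sphere $X=\tilde\tau_{j_m}^{k_m}\cdots\tilde\tau_{j_1}^{k_1}(S_{j_0,0})$ has front $(j_m,m+1)$. An isotopy as in the statement lifts to an isotopy from $X$ to some $S_{i,r}$. Comparing fronts gives $i=j_m$ and $r=m$. By duality, the hypotheses (a) and (b) still hold if we replace the generator of the covering group by its inverse. The same argument then gives $-r=m$. Hence $m=0$ and $i=j_0$.

Finally, given a nonempty reduced word $\tau_{j_m}^{k_m}\cdots\tau_{j_1}^{k_1}$, choose $j_0\neq j_1$. The word changes the Lagrangian isotopy class of $L_{j_0}$, so it is not symplectically isotopic to the identity.
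\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} B.~Acu and R.~Avdek, \emph{Symplectic mapping class group relations generalizing the chain relation}, arXiv:1412.3789.

\bibitem{AKO} D.~Auroux, L.~Katzarkov and D.~Orlov, \emph{Mirror symmetry for weighted projective planes and their noncommutative deformations}, Ann. of Math. 167 (2008), 867--943.

\bibitem{Avdek} R.~Avdek, \emph{Symplectic mapping class relations from pencil pairs}, arXiv:2404.08484.

\bibitem{BT} C.~Brav and H.~Thomas, \emph{Thin monodromy in $\mathrm{Sp}(4)$}, Compos. Math. 150 (2014), 333--343.

\bibitem{Demailly} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DKK} C.~Diemer, L.~Katzarkov and G.~Kerr, \emph{Symplectomorphism group relations and degenerations of Landau--Ginzburg models}, J. Eur. Math. Soc. 18 (2016); arXiv:1204.2233.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

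\bibitem{HT} H.~Hamidi-Tehrani, \emph{Groups generated by powers of Dehn twists}, arXiv:math/9809155.

\bibitem{Keating} A.~Keating, \emph{Dehn twists and free subgroups of symplectic mapping class groups}, J. Topol. 7 (2014), 436--474.

\bibitem{KRW} A.~Keating and O.~Randal-Williams, \emph{On the order of Dehn twists}, New York J. Math. 29 (2023).

\bibitem{KSW} A.~Keating, I.~Smith and M.~Wemyss, \emph{Splitting symplectic monodromy}, SIGMA 22 (2026), 080.

\bibitem{Kerr} G.~Kerr, \emph{Homological mirror symmetry of elementary birational cobordisms}, arXiv:1603.08074.

\bibitem{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002), 203--271.

\bibitem{Kim} J.~Kim, \emph{A freeness criterion for spherical twists}, Ph.D. thesis.

\bibitem{Licata} A.~Licata, \emph{On the 2-linearity of the free group}, Contemp. Math. 684 (2017).

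\bibitem{Oba} T.~Oba, \emph{A four-dimensional mapping class group relation}, arXiv:2106.10914.

\bibitem{Seidel99} P.~Seidel, \emph{Lagrangian two-spheres can be symplectically knotted}, J. Differential Geom. 52 (1999), 145--171.

\bibitem{Seidel00} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128 (2000), 103--149.

\bibitem{Seidel03} P.~Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003), 1003--1063.

\bibitem{Seidel08} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Sheridan} N.~Sheridan, \emph{On the homological mirror symmetry conjecture for pairs of pants}, J. Differential Geom. 89 (2011).

\bibitem{SS} N.~Sheridan and I.~Smith, \emph{Symplectic topology of K3 surfaces via mirror symmetry}, J. Amer. Math. Soc. 33 (2020), 875--915.

\bibitem{SVdB} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{HMS symmetries of toric boundary divisors}, arXiv:2403.15660.

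\bibitem{Tor} B.~C.~Torricelli, \emph{Model projective twists and generalised lantern relations}, arXiv:2008.02758.

\end{thebibliography}

\end{document}
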